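\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Hereditary Approximation and Dvoretzky's Theorem]
{Hereditary Approximation, Hilbert Summands, and Dvoretzky's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of a theorem of Cai, Cheng, Sun, and
Sun: the direct sum of a Hilbert space and a Banach space with the
hereditary approximation property again has that property. Apart from the
Hahn--Banach theorem, the proof needs only Grothendieck's criterion for
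the approximation property and Dvoretzky's theorem. It treats separable
and nonseparable Hilbert spaces at once, and makes no use of type,
$K$-convexity, uniformly complemented Euclidean subspaces, local
reflexivity, or unbounded operators.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space has the \emph{approximation property} (AP) when its
identity is a limit of bounded finite-rank operators in the topology of
uniform convergence on compact sets. When contractions suffice, it has
the \emph{metric approximation property} (MAP). A space all of whose
closed subspaces have the AP is said to have the \emph{hereditary
approximation property} (HAP). The AP and the HAP are isomorphic
invariants, and orthogonal projections show that every Hilbert space has
the HAP.

Other examples are hard to find. Johnson~\cite{Johnson} gave the first
ones, Pisier~\cite{Pisier} added all weak Hilbert spaces, and Johnson and
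Szankowski~\cite{JS} added the spaces whose $n$-dimensional subspaces move
away from $\ell_2^n$ slowly enough as $n$ grows. By an example of Casazza,
Garc\'ia, and Johnson~\cite{CGJ}, the class of spaces with the HAP is not
closed under direct sums. Question~5 of~\cite{JS} asks whether it is at
least closed under adding $\ell_2$. Cai, Cheng, Sun, and Sun~\cite{CCSS}
recently showed that it is. Our purpose is to give a simpler proof of
their result, which we state for an arbitrary Hilbert summand.

\begin{theorem}[Cai--Cheng--Sun--Sun]\label{thm:main}
Let $X$ be a real or complex Banach space with the HAP, and let $H$ be a
Hilbert space over the same field. Then $X\oplus_2H$ has the HAP.
\end{theorem}

The only earlier proof known to us is the one in~\cite{CCSS}. It first
treats a subspace $Y\subset X\oplus_2H$ whose projection to $X$ lies in a
closed subspace $M$ of infinite codimension, by factoring two nuclear
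operators simultaneously through $X/M$. The Euclidean subspaces used for
this must stay uniformly far from $M$. They are obtained from the fact
that the HAP forces nontrivial type, which rests on Szankowski's
counterexamples~\cite{Szankowski}, together with Pisier's $K$-convexity
theorem~\cite{PisierK}, the complemented version of Dvoretzky's theorem
due to Figiel and Tomczak-Jaegermann~\cite{FTJ}, and local reflexivity. A
general $Y$ is then reduced to the graph of a closed unbounded operator,
and a second construction perturbs this graph into the special position.

Our argument needs neither the special position nor these geometric
results. By Grothendieck's criterion, a subspace of $X\oplus_2H$ without
the AP is detected by a sequence of vectors $(x_k,h_k)$ and a sequence of
functionals $(f_k,g_k)$. We move both sequences into $X$ while keeping all
the numbers $f_k(x_j)+g_k(h_j)$ fixed. For any operator $T:H\to X$, any
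$\psi_k\in X^*$, and all $z\in X$, $v\in H$, expanding the right-hand side
shows that
\begin{equation}\label{eq:identity}
 f_k(z)+g_k(v)
 =(f_k+\psi_k)(z+Tv)+(g_k-\psi_kT-f_kT)(v)-\psi_k(z).
\end{equation}
The first term on the right is a pairing between $X^*$ and $X$. With
Dvoretzky's theorem we choose $T$ and finitely many nonzero $\psi_k$ so
that the other two terms are as small as we please on the given vectors.
We do not try to make them vanish. One of them factors through $H$ and
the other through a finite-dimensional space, so together they are just a
new, much smaller, Hilbert component. We repeat the step, and in the limit
the Hilbert component disappears.

Several ingredients are borrowed. The plan of carrying Grothendieck's
sequences into $X$ by a map $(z,v)\mapsto z+Tv$, built from Euclidean
subspaces on which the leading $f_k$ vanish, comes from~\cite{CCSS}.
Transferring the AP by factoring compact operators through subspaces of a
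given space goes back to Figiel~\cite{Figiel}. Lemma~\ref{lem:operator}
below is a standard combination of Dvoretzky's theorem with Mazur's method
of selecting basic sequences. Bellenot~\cite{Bellenot} used Dvoretzky's
theorem in a similar way to factor compact Hilbert space operators through
subspaces of any infinite-dimensional Banach space. Limits of tensors of
trace one are familiar from constructions of spaces without the AP;
see~\cite{CS} for a recent instance. What we add is the observation that
the errors in~\eqref{eq:identity} can be returned to the Hilbert summand.
Because of it, each Euclidean subspace has to avoid only a
finite-dimensional subspace of $X$, and this is possible in every
infinite-dimensional space.

The note is arranged as follows. Section~\ref{sec:prelim} states the two
classical theorems on which the proof depends. Section~\ref{sec:operator}
produces $T$ and the $\psi_k$, and Section~\ref{sec:step} carries out one
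step of the iteration. We pass to the limit in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The scalar field, real or complex, is fixed throughout. Operators and
functionals are bounded and linear, and we do not identify a Hilbert space
with its dual. For a Banach space $E$, let $\ell_2(E)$ be the Banach space
of sequences $y=(y_k)_{k\ge1}$ in $E$ for which
\[
 \norm{y}=\Bigl(\sum_k\norm{y_k}^2\Bigr)^{1/2}<\infty.
\]

The first theorem below is from~\cite{Grothendieck}; see
also~\cite[Theorem~1.e.4]{LT}. The second is from~\cite{Dvoretzky};
Milman's proof~\cite{Milman} applies to both scalar fields.

\begin{theorem}[Grothendieck]\label{thm:grothendieck}
A Banach space $Y$ fails the AP exactly when there are sequences
$(\varphi_k)$ in $Y^*$ and $(y_k)$ in $Y$ with
$\sum_k\norm{\varphi_k}\norm{y_k}<\infty$ and $\sum_k\varphi_k(y_k)=1$
such that the operator $\sum_k\varphi_k(\cdot)y_k$ is zero on $Y$.
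\end{theorem}

\begin{theorem}[Dvoretzky]\label{thm:dvoretzky}
For every infinite-dimensional Banach space $L$ and every
finite-dimensional Hilbert space $K$, there is an operator $t:K\to L$ with
$\frac12\norm{v}\le\norm{tv}\le\norm{v}$ for all $v\in K$.
\end{theorem}

Adapting a term from~\cite{CCSS}, we call
$(\varphi,y)\in\ell_2(E^*)\times\ell_2(E)$ a \emph{witness in $E$} if
\begin{equation}\label{eq:witness}
 \sum_k\varphi_k(y_k)=1,\qquad
 \sum_k\varphi_k(y_j)y_k=0\quad(j\ge1).
\end{equation}
These series converge absolutely by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:witness}
Let $E$ and $G$ be Banach spaces.
\begin{enumerate}
\item[(a)] $E$ fails the HAP if and only if there is a witness in $E$.
\item[(b)] Let $(\varphi,y)$ be a witness in $E$ and $U:E\to G$ an
operator. If $\varphi'\in\ell_2(G^*)$ satisfies $\varphi_k'U=\varphi_k$
for all $k$, then $(\varphi',(Uy_k)_k)$ is a witness in $G$.
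\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a closed subspace $Y\subset E$ fails the AP, and take the
sequences given by Theorem~\ref{thm:grothendieck}. If $\varphi_k$ or $y_k$
is zero, replace both by zero. Otherwise, multiply one of them and divide
the other by the same positive number, so that their norms agree. Both
sequences are now square summable, and norm-preserving extensions of the
$\varphi_k$ to $E$ give a witness.

Conversely, let $(\varphi,y)$ be a witness and let $Y$ be the closed span
of the $y_j$. The operator $\sum_k\varphi_k(\cdot)y_k$ vanishes at every
$y_j$, and hence on $Y$. So $Y$ fails the AP by
Theorem~\ref{thm:grothendieck}.

(b) We have $\varphi_k'(Uy_j)=\varphi_k(y_j)$ for all $j$ and $k$. This
gives the first identity in~\eqref{eq:witness} for the new pair. The
second follows by applying $U$ to $\sum_k\varphi_k(y_j)y_k=0$.
\end{proof}

A witness $(\varphi,y)$ in $X\oplus_2H$ will be written in coordinates as
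$(f,x;g,h)$, where
\[
 \varphi_k(z,v)=f_k(z)+g_k(v),\qquad y_k=(x_k,h_k).
\]
Thus $f\in\ell_2(X^*)$, $x\in\ell_2(X)$, $g\in\ell_2(H^*)$, and
$h\in\ell_2(H)$. We call $(g,h)$ its \emph{Hilbert component}.

\section{A finite-rank operator from Dvoretzky's theorem}
\label{sec:operator}

The important feature of the next lemma is that its bounds depend on
neither $m$ nor $N$.

\begin{lemma}\label{lem:operator}
Let $X$ be an infinite-dimensional Banach space and $H$ a Hilbert space.
Let $g_1,\dots,g_m\in H^*$, $x_1,\dots,x_N\in X$, and
$f_1,\dots,f_N\in X^*$. There are an operator $T:H\to X$ with
$\norm{T}\le1$ and functionals $\psi_1,\dots,\psi_m\in X^*$ such that
\begin{equation}\label{eq:operator}
 \norm{\psi_k}\le6\norm{g_k},\qquad \psi_kT=g_k,\qquad
 \psi_k(x_j)=0,\qquad f_jT=0
\end{equation}
for all $k\le m$ and $j\le N$.
\end{lemma}

\begin{proof}
Put $F=\spn\{x_1,\dots,x_N\}$. Take a finite $\frac12$-net in the unit
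sphere of $F$, and for each of its points take a norm-one functional on
$X$ with value $1$ at that point. Let $L$ be the common kernel of these
functionals and of $f_1,\dots,f_N$. It is closed and of finite
codimension, hence infinite dimensional. At any $z\in F\setminus\{0\}$,
one of the norm-one functionals has modulus at least $\norm{z}/2$.
Therefore $\norm{z}\le2\norm{z+w}$ for $w\in L$, and so
\begin{equation}\label{eq:angle}
 \norm{w}\le3\norm{z+w}\qquad(z\in F,\ w\in L).
\end{equation}

Let $P$ be the orthogonal projection of $H$ onto the finite-dimensional
space $K=\bigl(\bigcap_{k\le m}\ker g_k\bigr)^\perp$, so that $g_k=g_kP$.
Take $t:K\to L$ from Theorem~\ref{thm:dvoretzky} and set $T=tP$. Then
$\norm{T}\le1$, and $f_jT=0$ for $j\le N$. By~\eqref{eq:angle}, for
$z\in F$ and $v\in H$,
\[
 |g_k(v)|\le\norm{g_k}\norm{Pv}\le2\norm{g_k}\norm{Tv}
 \le6\norm{g_k}\norm{z+Tv}.
\]
Hence $z+Tv\mapsto g_k(v)$ is a well-defined functional on $F+T(H)$ of
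norm at most $6\norm{g_k}$. Let $\psi_k$ be a norm-preserving extension of
it to $X$.
\end{proof}

\section{Shrinking the Hilbert component}\label{sec:step}

We now make the Hilbert component of a witness arbitrarily small. The
resulting change in $(f,x)$ is controlled by the size of the old Hilbert
component.

\begin{proposition}\label{prop:step}
Let $X$ be an infinite-dimensional Banach space, $H$ a Hilbert space, and
$(f,x;g,h)$ a witness in $X\oplus_2H$. For every $\varepsilon>0$ there are
a Hilbert space $H'$ and a witness $(f',x';g',h')$ in $X\oplus_2H'$ with
\[
 \norm{f'-f}\le6\norm{g},\qquad \norm{x'-x}\le\norm{h},\qquad
 \norm{g'}\le\varepsilon,\qquad \norm{h'}\le\varepsilon.
\]
\end{proposition}

\begin{proof}
Put $s=\varepsilon/(1+\norm{h})$ and $\eta=s\varepsilon/3$. First choose
$m\ge1$ with $\sum_{k>m}\norm{g_k}^2\le\eta^2$, and put
$\lambda=\sqrt m/\eta$. Then choose $N$ with
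\[
 \sum_{k>N}\norm{f_k}^2\le\eta^2,\qquad
 6\lambda\norm{g}\Bigl(\sum_{k>N}\norm{x_k}^2\Bigr)^{1/2}\le1.
\]
Take $T$ and $\psi_1,\dots,\psi_m$ from Lemma~\ref{lem:operator}, and set
$\psi_k=0$ for $k>m$.

The two error terms in~\eqref{eq:identity} are described by
\[
 r_k=g_k-\psi_kT-f_kT\in H^*,\qquad
 B:X\to\ell_2^m,\quad Bz=(\psi_k(z))_{k\le m}.
\]
By~\eqref{eq:operator}, the functional $g_k-\psi_kT$ is zero for $k\le m$,
and it equals $g_k$ for $k>m$. The functional $f_kT$ is zero for $k\le N$
and has norm at most $\norm{f_k}$ for $k>N$. Also $\norm{B}\le6\norm{g}$,
and $Bx_k=0$ for $k\le N$. The choice of $m$ and $N$ therefore gives
\begin{equation}\label{eq:errors}
 \Bigl(\sum_k\norm{r_k}^2\Bigr)^{1/2}\le2\eta,\qquad
 \lambda\Bigl(\sum_k\norm{Bx_k}^2\Bigr)^{1/2}\le1.
\end{equation}

Let $H'=H\oplus_2\ell_2^m$. For $\xi\in\ell_2^m$, write $\xi_k$ for its
$k$th coordinate, with the convention that $\xi_k=0$ for $k>m$. Define
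$U:X\oplus_2H\to X\oplus_2H'$, $f_k'\in X^*$, and $g_k'\in(H')^*$ by
\[
 \begin{gathered}
 U(z,v)=\bigl(z+Tv,\ s(v,\lambda Bz)\bigr),\\
 f_k'=f_k+\psi_k,\qquad
 g_k'(v,\xi)=s^{-1}\bigl(r_k(v)-\lambda^{-1}\xi_k\bigr),
 \end{gathered}
\]
and put $(x_k',h_k')=U(x_k,h_k)$. Since $\norm{\psi_k}\le6\norm{g_k}$ and
$\norm{T}\le1$, we have $\norm{f'-f}\le6\norm{g}$ and
$\norm{x'-x}\le\norm{h}$. By~\eqref{eq:errors},
\[
 \norm{g'}\le s^{-1}\bigl(2\eta+\lambda^{-1}\sqrt m\bigr)=\varepsilon,
 \qquad
 \norm{h'}\le s(\norm{h}+1)=\varepsilon.
\]
Finally, the value of the functional $(f_k',g_k')$ at $U(z,v)$ is
\[
 (f_k+\psi_k)(z+Tv)+r_k(v)-\psi_k(z),
\]
which equals $f_k(z)+g_k(v)$ by~\eqref{eq:identity}. So $(f',x';g',h')$ is
a witness, by Lemma~\ref{lem:witness}(b).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is finite dimensional, then $X\oplus_2H$ is isomorphic to a Hilbert
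space and has the HAP. Let $X$ be infinite dimensional, and suppose that
$X\oplus_2H$ fails the HAP. By Lemma~\ref{lem:witness}(a), there is a
witness in $X\oplus_2H$. Starting from it, apply
Proposition~\ref{prop:step} repeatedly, with $\varepsilon=2^{-n}$ at the
$n$th step. For $n\ge1$ we obtain Hilbert spaces $H_n$ and witnesses
$(f^n,x^n;g^n,h^n)$ in $X\oplus_2H_n$ such that
\[
 \begin{gathered}
 \norm{g^n}\le2^{-n},\qquad \norm{h^n}\le2^{-n},\\
 \norm{f^{n+1}-f^n}\le6\cdot2^{-n},\qquad \norm{x^{n+1}-x^n}\le2^{-n}.
 \end{gathered}
\]
Thus $(f^n,x^n)$ converges to some $(f,x)$ in
$\ell_2(X^*)\times\ell_2(X)$.

For the $n$th witness, take the first identity in~\eqref{eq:witness} and
the $X$-coordinate of the second. With the Cauchy--Schwarz inequality they
give, for every $j$,
\[
 \begin{aligned}
 \Bigl|\sum_kf_k^n(x_k^n)-1\Bigr|
 &=\Bigl|\sum_kg_k^n(h_k^n)\Bigr|\le4^{-n},\\
 \Bigl\|\sum_kf_k^n(x_j^n)x_k^n\Bigr\|
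 &=\Bigl\|\sum_kg_k^n(h_j^n)x_k^n\Bigr\|\le4^{-n}\norm{x^n}.
 \end{aligned}
\]
The sums on the left are the values of a bounded bilinear map at
$(f^n,x^n)$ and of a bounded trilinear map at $(f^n,x^n,x^n)$. We may
therefore let $n\to\infty$, and we find
\[
 \sum_kf_k(x_k)=1,\qquad \sum_kf_k(x_j)x_k=0\quad(j\ge1).
\]
So $(f,x)$ is a witness in $X$. By Lemma~\ref{lem:witness}(a), $X$ fails
the HAP, contrary to the hypothesis.
\end{proof}

\begin{remark}
The HAP of $X$ enters only in the last line. Everything before it works in
an arbitrary infinite-dimensional space, including one without nontrivial
type. No bound on a projection of $X$ onto $T(H)$ is needed, because the
functionals $\psi_k$ are extended one at a time and need not vanish on the
vectors $x_j$ with $j>N$. On the other hand, the method does depend on
finding the finite-dimensional pieces of the second summand, with a fixed
constant, in every finite-codimensional subspace of $X$. Like the proof
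in~\cite{CCSS}, it does not decide whether $X\oplus X$ or $\ell_2(X)$
must have the HAP.
\end{remark}

The metric version of the theorem, also due to~\cite{CCSS}, follows in the
same way as there.

\begin{corollary}
If $X$ is reflexive and has the HAP, and $H$ is a Hilbert space, then all
closed subspaces of $X\oplus_2H$ have the MAP.
\end{corollary}

\begin{proof}
Such a subspace is reflexive, and it has the AP by
Theorem~\ref{thm:main}. Grothendieck~\cite{Grothendieck} showed that the
AP implies the MAP for reflexive spaces; see
also~\cite[Theorem~1.e.15 and pp.~40--41]{LT}.
\end{proof}

\end{document}
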